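# A short proof that co-lex width equals entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cotumaccio, D'Agostino, Policriti and Prezza proved that the deterministic co-lex width of a regular language equals the entanglement of its minimum DFA, and that a canonical DFA, the Hasse automaton, attains this width. We give a short, self-contained proof of the full theorem, for the same automaton. It rests on one pumping argument and one extremal choice. The proof also shows that the minimum DFA acquires minimum width once it remembers sufficiently many of the last letters read, and that the Hasse automaton is computable. The latter answers a question from the original paper.

## 1. The theorem

Fix a finite, totally ordered alphabet Σ. The *co-lex order* ≺ compares words from the right: the first differing letter decides, and a proper suffix of a word precedes that word. The same rule applies to left-infinite words. Two facts are immediate.

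- **(O1)** α ≺ β if and only if αw ≺ βw.
- **(O2)** A word lying between two words that end in w also ends in w.

As in [1], a DFA D = (Q, s, δ, F) may be partial, and every state is reachable and can reach a final state. Let L be its language and Z the set of prefixes of words of L. Then Z consists of the words that D can read. Call c(α) = δ(s, α) the *colour* of α ∈ Z, and let I_u be the set of words of colour u.

Intervals and convexity are always taken in Z. The interval [α, β] consists of the words of Z between α and β, endpoints included, whichever endpoint is smaller. A set is *convex* if it contains [α, β] whenever it contains α and β. We write X ≺ Y if every word of X precedes every word of Y.

**Width.** Order the states by u <_D v if I_u ≺ I_v. Then width(D) is the largest size of an antichain in this order. (Appendix A checks that this agrees with the axiomatic definition in [1].) The *deterministic width* width^D(L) is the least width of a DFA for L.

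**Entanglement.** A set of states is *entangled* if some monotone sequence in Z takes each of these colours infinitely often. Monotone means weakly increasing or weakly decreasing. Let ent(D) be the largest size of an entangled set, and let ent(L) be the least value of ent(D) over the DFAs for L.

**The Hasse automaton.** A *block* is a nonempty convex set C ⊆ Z containing a monotone sequence, its *witness*, that takes every colour of C infinitely often. Blocks are the "entangled convex sets" of [1]. Singletons are blocks, and every block C satisfies |c(C)| ≤ ent(D). Define

> α ∼ β if α and β have the same colour u, and [α, β] is covered by finitely many blocks, each containing a word of colour u.

This is an equivalence relation, because singletons are blocks and [α, γ] ⊆ [α, β] ∪ [β, γ].

Let D′ have the ∼-classes as states. Its initial state is [ε], its final states are the classes contained in L, and it has an a-transition from [α] to [αa] whenever αa ∈ Z. When D is the minimum DFA D_L of L, the automaton D′ is the *Hasse automaton* H_L.

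**Theorem 1** ([1, Section 4.2]).

(a) For every DFA D, the automaton D′ is a well-defined DFA for the same language, and

$$\operatorname{ent}(D)=\operatorname{ent}(D')=\operatorname{width}(D').$$

(b) For every nonempty regular language L,

$$\operatorname{width}^D(L)=\operatorname{width}(H_L)=\operatorname{ent}(D_L)=\operatorname{ent}(L).$$

## 2. Previous work and what is new

Theorem 1 is the central structural result of [1], and it first appeared in the preprint [2]. The algorithm of [1] for computing width^D(L) depends on it. The determinization and indexing results of [1] are independent of it and are not treated here.

Becker et al. [3] later used entanglement to decide whether width^D(L) < p in time O(m^p), given a minimum DFA with m transitions. For languages of width one, the Wheeler languages [4], minimum Wheeler DFAs are constructed in [5, 6].

The only proof of Theorem 1 that I know is the one in [1, 2]. It has three stages.

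1. It partitions Z into finitely many blocks, using a splitting procedure over all permutations of the colours and a double induction.
2. It takes such a partition of minimum size and analyses how arbitrary blocks meet it, in order to describe ∼ in terms of that partition.
3. It transfers the partition to D′ and applies the Helly property of intervals.

In [1], these stages rely on an appendix containing a theorem and six lemmas.

**The new proof** uses no partition into blocks. A pumping argument (Lemma 2) replaces stage 1. Choosing a block with the most colours through a given point (Lemmas 3 and 4) replaces stage 2 and the transfer.

The easy steps are essentially those of [1]: the lower bound, right-invariance and the Helly step. They are reproved below. Pumping and eventually periodic words are familiar tools in this area [1, 4, 7]. The only outside result used in Section 3 is the classical Myhill–Nerode theorem.

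The proof also gives two results that appear to be new. Each word w induces a partial map u ↦ δ(u, w) on Q. Let **N** be the number of distinct such maps, so N ≤ (|Q|+1)^{|Q|}. Let suf_k(α) be the last k letters of α, or α itself if α is shorter. Let D^{(k)} be the DFA for L in which α ∈ Z reaches the state (c(α), suf_k(α)). This is the product of D with the usual de Bruijn automaton.

**Theorem 2.**

(a) For every k ≥ N, width(D^{(k)}) = ent(D). In particular, if D = D_L, then D^{(k)} has minimum width among the DFAs for L.

(b) D′ is computable from D. In particular, the Hasse automaton is computable.

Whether the Hasse automaton can be built effectively is posed as an open question at the end of [1, Section 4.2]. I make no claim that the construction given here is efficient.

## 3. Proof of Theorem 1

Say that a DFA E for L *refines* D if words reaching the same state of E have the same colour in D.

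**Lemma 1 (lower bound).** If E refines D, then ent(D) ≤ ent(E) ≤ width(E).

*Proof.* A sequence that visits p states of D infinitely often also visits at least p states of E infinitely often, by pigeonhole. If a monotone sequence visits two distinct states of E infinitely often, then each of them is reached by a word preceding some word that reaches the other. So the two states are incomparable. ∎

Let Z_w be the set of words of Z that end in w. It is convex by (O2).

**Lemma 2 (two blocks).** Every word w of length at least N has a suffix v such that Z_v = A ∪ B, where A ≺ B and each of A, B is empty or a block.

*Proof.* The word w has more than N suffixes, so two of them induce the same partial map. Write them as v and yv, with y nonempty. Let ξ be the left-infinite word ⋯yyyv, and put

$$A=\{x\in Z_v: x\prec\xi\},\qquad B=\{x\in Z_v: x\succ\xi\}.$$

These sets are convex, and A ≺ B. For x = αv in Z_v and j ≥ 0, put x_j = αy^jv. Then:

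- The word x_j lies in Z_v and has the colour of x, because y^jv and v induce the same map.
- It lies on the same side of ξ as x. Indeed, by (O1), x_j ≺ ξ if and only if α ≺ ⋯yyy, which does not depend on j.
- If z is any word and j > |z|, then x_j and ξ compare with z in the same way, because they share their last |z|+1 letters.

So for x, z ∈ A and large j, the word x_j lies in A, lies above z, and has the colour of x. Thus every colour of A occurs in A above any given word of A. Cycling through these colours gives an increasing witness, if A is nonempty. The same argument gives a decreasing witness for B. ∎

**Lemma 3 (absorption).** If a block C is covered by finitely many blocks, then for one of them, C′, the union C ∪ C′ is a block with colour set c(C′).

*Proof.* Some C′ in the cover contains infinitely many terms of a witness for C. Being convex, it contains a tail of that witness. Hence C′ meets C and has every colour of C. So C ∪ C′ is convex, and a witness for C′ is a witness for it. ∎

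**Lemma 4 (richest block).** Let z ∈ Z. Among the blocks containing z, let C have the most colours. If α ∼ β and z ∈ [α, β], then C meets the class of α.

*Proof.* If C contains α or β, we are done. Otherwise C ⊆ [α, β], by convexity.

Let u = c(α), and apply Lemma 3 to a cover certifying α ∼ β. We obtain a block C ∪ C′ that contains z and has the colour u. By the choice of C, this block has no more colours than C. So C contains a word γ of colour u. Since [α, γ] ⊆ [α, β], the same cover certifies α ∼ γ. ∎

**Proof of Theorem 1.**

*The relation ∼ has finite index.* Suppose that α and β have the same colour and the same suffix w of length N. Both lie in the convex set A ∪ B of Lemma 2. If they lie in the same part, that part covers [α, β]. Otherwise A and B together cover [α, β], and each has the colour of α. In both cases α ∼ β. Hence the number of classes is at most

$$|Q|\,|\Sigma|^N+\sum_{i<N}|\Sigma|^i .$$

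*The relation ∼ is right-invariant.* For X ⊆ Z and a letter a, write X·a = {xa : x ∈ X} ∩ Z. Since Z is prefix-closed, (O1) and (O2) give

$$[xa,x'a]=[x,x']\cdot a\qquad\text{whenever } xa,\,x'a\in Z .$$

So if C is a block and C·a is nonempty, then C·a is convex. It is also a block: append a to a witness for C and discard the terms outside Z.

Now let the blocks C_1, …, C_r certify α ∼ β, and let αa ∈ Z. Then βa lies in Z and has the colour of αa, and the blocks C_i·a certify αa ∼ βa.

Thus D′ is a well-defined DFA in which each α ∈ Z reaches the state [α]. It accepts L and refines D.

*The width of D′ is at most ent(D).* Let the classes X_1, …, X_p form an antichain. Since ent(D) ≥ 1, we may assume p ≥ 2. For each ordered pair i ≠ j, incomparability lets us choose a word of X_i and a larger word of X_j. Let α_i and β_i be the least and greatest of the words chosen in X_i.

Then α_i ⪯ β_j for all i and j, so z = max_i α_i lies in every [α_i, β_i]. By Lemma 4, a single block C meets all p classes. Two words of C with the same colour are equivalent, since C covers the interval between them. Therefore p ≤ |c(C)| ≤ ent(D).

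*Conclusion.* With Lemma 1 we get

$$\operatorname{ent}(D)\le\operatorname{ent}(D')\le\operatorname{width}(D')\le\operatorname{ent}(D),$$

which proves (a). By the Myhill–Nerode theorem, every DFA for L refines D_L. So Lemma 1 and (a) give

$$\operatorname{ent}(D_L)\le\operatorname{ent}(L)\le\operatorname{width}^D(L)\le\operatorname{width}(H_L)=\operatorname{ent}(D_L),$$

which proves (b). ∎

## 4. Proof of Theorem 2

**Part (a).** Lemma 1 gives width(D^{(k)}) ≥ ent(D).

The fibres of suf_k are disjoint convex sets: each is a singleton or a set Z_w with |w| = k. So states with different second components are comparable. An antichain with at least two states therefore has the form {(u, w) : u ∈ U}, with |w| = k.

Take A and B from Lemma 2, so that Z_w ⊆ A ∪ B. Suppose U contains a colour u ∉ c(B) and a colour u′ ∉ c(A). Then all words reaching (u, w) lie in A, and all words reaching (u′, w) lie in B. These two states are then distinct and comparable, a contradiction. Hence U ⊆ c(A) or U ⊆ c(B), and so |U| ≤ ent(D). ∎

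This argument uses only Lemmas 1 and 2. A reader who wants just the equality width^D(L) = ent(D_L) can therefore skip ∼ and Lemmas 3 and 4.

**Part (b).** It suffices to decide ∼. We can then explore D′ from [ε], keeping one representative of each class found, and the search ends because the index is finite.

For a regular set R, let ↓R and ↑R be its downward and upward closures in (Σ\*, ⪯). Let Suff(R) be the set of suffixes of words of R, and let R_a = {γ : aγ ∈ Suff(R)}. The definition of ≺ gives

$${\downarrow}R=\operatorname{Suff}(R)\cup\bigcup_{a\prec b}\Sigma^*aR_b,\qquad {\uparrow}R=\Sigma^*R\cup\bigcup_{a\prec b}\Sigma^*bR_a .$$

So both closures are effectively regular. The same then holds for all intervals [α, β], and for the sets A = Z_v ∩ ↓(y\*v) and B = Z_v ∖ A of Lemma 2.

We can thus compute regular blocks V_1, …, V_r that cover Z. Take the singletons of the words of Z shorter than N, together with the nonempty sets A and B for each w ∈ Σ^N. Let T_i be the regular set of words of Z whose colour does not occur in V_i, and put

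$$W_i=Z\setminus\bigl({\downarrow}(T_i\cap{\downarrow}V_i)\ \cup\ {\uparrow}(T_i\cap{\uparrow}V_i)\bigr).$$

This is the largest convex set that contains V_i and avoids T_i. It is a block, with the same witness as V_i.

By Lemma 3, for every block C there is an i such that C ∪ V_i is convex and has colour set c(V_i). So every block lies in some W_i. Consequently

$$\alpha\sim\beta\iff c(\alpha)=c(\beta)\ \text{ and }\ [\alpha,\beta]\subseteq\bigcup_{i\,:\,c(\alpha)\in c(V_i)}W_i .$$

Inclusion of regular languages is decidable, so ∼ is decidable. ∎

## Appendix A. The axiomatic definition of width

We defined width through <_D, as in [2]. In [1] it is defined by axioms, and the two definitions are shown to agree. We include that check so that nothing from [1] is assumed.

Regard ε as ending in a symbol # smaller than every letter, and let λ(u) be the set of last symbols of the words of I_u. A *co-lex order* is a partial order on Q such that, whenever u < v:

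1. max λ(u) ⪯ min λ(v);
2. if u = δ(u′, a) and v = δ(v′, a), then u′ ≤ v′.

In [1], width(D) is the least width of a co-lex order. The width of a finite partial order is the least number of chains partitioning it, which by Dilworth's theorem [8] is the largest size of an antichain. It therefore suffices to show that <_D is a co-lex order containing every other one.

The order <_D satisfies axiom 1 by the definition of ≺. It satisfies axiom 2 by (O1), since I_{u′}a ⊆ I_u and I_{v′}a ⊆ I_v.

Conversely, let < be a co-lex order and let c(α) < c(β). We show α ≺ β by induction on |α|. If the last symbols of α and β differ, axiom 1 gives the claim. Otherwise, since α ≠ β, we have α = α′a and β = β′a for a letter a. Axiom 2 gives c(α′) ≤ c(β′), and determinism excludes equality. By induction α′ ≺ β′, so α ≺ β. ∎

## Appendix B. Arbitrary linear orders

Stage 1 of the original proof establishes a more general auxiliary fact: *every finitely coloured linear order Z is a finite disjoint union of blocks.* We did not need it, but it too has a short proof, modelled on the usual proof of the Heine–Borel theorem.

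A nonempty convex set is a block if all its nonempty final segments have the same colours, since we can then cycle through those colours. The same holds with initial segments in place of final ones.

Call an initial segment of Z *good* if it is a finite, possibly empty, disjoint union of blocks. Let P be the union of all good segments. If P is nonempty, choose x ∈ P so that {z ∈ P : z ≥ x} has the fewest colours, and choose a good segment G containing x. All nonempty final segments of P ∖ G have the same colours, so P ∖ G is empty or a block. Hence P is good.

If P ≠ Z, choose y ∉ P so that {z ∉ P : z ≤ y} has the fewest colours. This set is a block, and adding it to P gives a larger good segment, which is impossible. So P = Z. ∎
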